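\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\supp}{supp}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
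\newcommand{\jz}{\ensuremath{\langle\vee,0\rangle}}

\begin{document}

\title[Posets that index liftable diagrams]{The partially ordered sets over which all diagrams of semilattices can be lifted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The compact ideals of a dimension group $G$ form a distributive \jz-semilattice $\Idc G$, and so do those of a locally matricial algebra. Every countable distributive \jz-semilattice arises in both ways, see G.\,M. Bergman \cite{Berg} and K.\,R. Goodearl and F. Wehrung \cite{GoWe}. By F. Wehrung \cite{We04}, this fails in cardinality $\aleph_1$. The present paper deals with the simultaneous form of the question: when does a commutative diagram of semilattices and \jz-homomorphisms come from a commutative diagram of dimension groups, or of algebras?

The starting point is the following result of J. T\r{u}ma and F. Wehrung \cite[Theorem~6.4]{TW}: \emph{diagrams of finite Boolean semilattices over a finite dismantlable poset can always be lifted by dimension groups, and even by pseudo-simplicial spaces.} They also lift a single arrow between countable distributive \jz-semilattices \cite[Corollaries~7.2 and~7.4]{TW}. Three extensions have been asked for.
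\begin{itemize}
\item[---] Can the index poset be any finite poset, for example the cube $\two^3$ \cite[Problem~2]{TW}?
\item[---] Can dimension groups be replaced by locally matricial algebras \cite[Problem~3]{TW}? This was left open even for the square.
\item[---] Can both the dismantlable poset and the distributive semilattices be countable \cite[Problem~5]{We04}?
\end{itemize}
Two related facts are known for rings. There is a cube of finite Boolean semilattices with no congruence lifting by lattices with permutable congruences \cite{TW01}, hence with no lifting by regular rings. This does not decide the first question, because cubes of dimension groups need not come from regular rings either \cite{We13}. In the positive direction, P. R\r{u}\v{z}i\v{c}ka \cite{Ruz} lifts poset-indexed diagrams of bounded distributive lattices by locally matricial algebras, provided that the arrows preserve \emph{meets} as well as joins and bounds.

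We answer the three questions by determining exactly which index posets are admissible. We call a poset \emph{locally dismantlable} if none of its closed intervals contains a crown (Definition~\ref{D:crown}). For a finite poset, this means that every closed interval is a dismantlable lattice. All arrows between semilattices or lattices below are only assumed to be \jz-homomorphisms.

\begin{main}\label{T:A}
For a countable poset $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is locally dismantlable.
\item Every $P$-indexed diagram of finite Boolean semilattices has a lifting by dimension groups.
\item Every $P$-indexed diagram of countable distributive lattices with zero has a lifting by countable dimension vector spaces.
\end{enumerate}
\end{main}

In particular, Problem~2 of \cite{TW} has a negative answer, already for the cube. On the positive side, the class of posets in Theorem~\ref{T:A} contains the finite dismantlable ones, by the result of \cite{TW} quoted above, and it is much larger. It contains all countable posets without four-element chains, all countable chains, and the lattice $\QQ\times\QQ$, which has no doubly irreducible element.

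\begin{main}\label{T:B}
For a finite poset $P$ and a field $K$, the following are equivalent:
\begin{enumerate}
\item Every closed interval of $P$ is a dismantlable lattice.
\item Every $P$-indexed diagram of finite Boolean semilattices has a lifting by pseudo-simplicial spaces.
\item Every $P$-indexed diagram of finite distributive lattices has a lifting by locally matricial $K$-algebras.
\end{enumerate}
\end{main}

Thus Problem~3 of \cite{TW} has a positive answer. For semilattices that need not be lattices, the dividing line is a different one.

\begin{main}\label{T:C}
For a countable poset $P$ and a field $K$, the following are equivalent:
\begin{enumerate}
\item Every closed interval of $P$ is a chain.
\item Every $P$-indexed diagram of countable distributive \jz-semilattices has a lifting by dimension groups.
\item Every such diagram has a lifting by locally matricial $K$-algebras.
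\item Every $P$-indexed diagram of countable Boolean lattices has a lifting by locally matricial $K$-algebras.
\end{enumerate}
\end{main}

Hence Problem~5 of \cite{We04} has a negative answer, already for the square.

None of the side conditions in Theorems~\ref{T:A} and~\ref{T:B} can be dropped. Theorem~\ref{T:A} fails for uncountable $P$ (Example~\ref{E:omega1}), for uncountable lattices \cite[Example~11.1]{TW}, and for countable semilattices (Example~\ref{E:square}). The ring-theoretical part of Theorem~\ref{T:B} fails for countable lattices (Example~\ref{E:ring}) and for countable locally dismantlable $P$ (Remark~\ref{R:ring}).

The main construction, in Sections~\ref{S:threads} and~\ref{S:lift}, does not add one vertex at a time as in \cite{TW}. It produces all transition maps at once, by conjugating a diagram of function spaces by the resolvents of suitable positive operators. Sections~\ref{S:full}--\ref{S:semil} contain the other positive results. The counterexamples follow in Sections~\ref{S:crownex} and~\ref{S:squares}.

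\section{Basic concepts}\label{S:basic}

We follow \cite{Gpoag} for ordered groups. A \emph{dimension group} is a directed, unperforated, partially ordered abelian group with interpolation. Interpolation is equivalent to the refinement property of the positive cone, and also to the Riesz decomposition property \cite[Proposition~2.1]{Gpoag}. Ordered vector spaces are taken over~$\QQ$. A \emph{simplicial space} is $\QQ^Y$, for a finite set $Y$, ordered componentwise; its basis vectors are denoted by $e_y$. Direct limits of simplicial spaces are dimension vector spaces. The converse follows from the Effros--Handelman--Shen Theorem \cite{EHS} on tensoring with $\QQ$. As in \cite{TW}, for $Y$ finite and nonempty, $\QQ_Y$ denotes $\QQ^Y$ with the cone consisting of $0$ and the vectors with all coordinates strictly positive. Finite direct sums of such spaces are called \emph{pseudo-simplicial}.

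For $a,b\in G^+$, we write $a\propto b$ if $a\leq nb$ for some positive integer $n$, and $a\asymp b$ if $a\propto b\propto a$. Then $\Idc G\cong G^+/{\asymp}$. So an isomorphism from $\Idc G$ onto a semilattice $S$ amounts to a surjective monoid homomorphism $\nm{\cdot}\colon G^+\to S$ such that
\[
\nm a\leq\nm b\iff a\propto b.
\]
We call such a map a \emph{norm}. Note that $\nm a=0$ only for $a=0$.

Let $\Phi=(S_p,\varphi_{pq})$ be a diagram of \jz-semilattices indexed by a poset $P$, with $\varphi_{pq}\colon S_p\to S_q$ for $p\leq q$. A \emph{lifting} of $\Phi$ is a $P$-indexed diagram whose image under $\Idc$ is naturally equivalent to $\Phi$. For ordered groups, this is a diagram $(G_p,f_{pq})$ of positive homomorphisms, together with norms $G_p^+\to S_p$ such that $\nm{f_{pq}(a)}=\varphi_{pq}\nm a$.

\begin{lemma}\label{L:riesz}
Let $G$ be an interpolation group with a norm $G^+\to S$, and let $a,b,c\in G^+$.
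\begin{enumerate}
\item If $a\leq b+c$, then $a\leq b+d$ for some $d$ with $0\leq d\leq a,c$. In particular, $a\leq b$ in case $\nm a\wedge\nm c=0$.
\item Let $\nm a=s_1\vee\dots\vee s_k$, where the $s_i$ either have pairwise meet zero or are pairwise incomparable join-irreducible elements. Then $a=a_1+\dots+a_k$ with $a_i\in G^+$ and $\nm{a_i}=s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Riesz decomposition. In (2), Riesz decomposition gives $a=\sum_ia_i$ with $\nm{a_i}\leq s_i$. Fix $i$. As $S$ is distributive, $s_i=\bigvee_jt_j$ with $t_j\leq\nm{a_j}\leq s_j$. Under either assumption $s_i=t_i$, so $s_i\leq\nm{a_i}$.
\end{proof}

Algebras over a field $K$ and their homomorphisms are not required to be unital. An algebra is \emph{matricial} if it is a finite product of full matrix algebras over $K$, its \emph{blocks}, and \emph{locally matricial} if it is a direct limit of matricial algebras. Let $A$ and $B$ be matricial, with blocks indexed by $Y$ and $Z$. The \emph{matrix} of a homomorphism $A\to B$ has as its $(z,y)$-entry the rank, in block $z$, of the image of a rank one idempotent of block $y$. Both $\Idc A$ and $\Idc\QQ^Y$ are the powerset of $Y$, and a homomorphism induces the same map on $\Idc$ as its matrix $\QQ^Y\to\QQ^Z$.

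We use the following standard facts, see \cite[Chapter~15]{Gvnrr} and \cite{GoWe}. Two homomorphisms $A\to B$ with the same matrix differ by an inner automorphism of $B$. The functor $\Idc$ preserves direct limits, of groups as well as of algebras. For $R$ locally matricial, $K_0(R)$ is a dimension group and $\Idc K_0(R)\cong\Idc R$ naturally. So a lifting by locally matricial algebras yields one by dimension groups.

For $p$ in a poset $P$, we put $\dn p=\setm{q\in P}{q\leq p}$ and $\up p=\setm{q\in P}{q\geq p}$. An \emph{interval} is a set $[p,r]=\up p\cap\dn r$ with $p\leq r$. ``Countable'' means ``at most countable''.

\section{Locally dismantlable posets}\label{S:posets}

\begin{definition}\label{D:crown}
For $n\geq2$, an \emph{$n$-crown} of a poset $P$ consists of $2n$ distinct elements $a_i$, $b_i$ (for $i\in\ZZ/n\ZZ$) among which the strict inequalities are exactly $a_i<b_i$ and $a_{i+1}<b_i$. For $n=2$, we also require that no $c\in P$ satisfy $a_0,a_1\leq c\leq b_0,b_1$. We say that $P$ is \emph{locally dismantlable} if no crown of $P$ is contained in an interval.
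\end{definition}

The same forbidden configurations describe the finite posets whose incidence algebra has global dimension at most two, see K. Igusa and D. Zacharia \cite[Theorem~3.3]{IZ}. We shall not use this.

A finite lattice is \emph{dismantlable} \cite{BFR} if it can be reduced to a point by deleting one element at a time, leaving a sublattice at each step. We need the theorem of D. Kelly and I. Rival \cite{KR}: \emph{a finite lattice is dismantlable if and only if it has no $n$-crown with $n\geq3$.} In particular, dismantlability passes to sublattices.

\begin{lemma}\label{L:irr}
A finite dismantlable lattice $L$ with $|L|\geq3$ has an element $x\neq0,1$ with exactly one lower cover and exactly one upper cover. Moreover, $L\setminus\set x$ is a dismantlable lattice.
\end{lemma}

\begin{proof}
The set $L\setminus\set x$ is a sublattice exactly when $x$ has at most one cover on either side. Such an element exists. If it is a bound, say $0$, then either $L$ is a three-element chain, or induction applied to $L\setminus\set0$ gives the required element.
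\end{proof}

\begin{lemma}\label{L:local}
A poset $P$ is locally dismantlable if and only if every finite subset $F$ of an interval $I$ of $P$ is contained in a finite subset of $I$ that is a dismantlable lattice in the induced order. In particular, if all intervals of $P$ are finite, the condition says that they are dismantlable lattices.
\end{lemma}

\begin{proof}
The condition is sufficient, since a dismantlable lattice has no crowns.

Conversely, let $P$ be locally dismantlable. The absence of $2$-crowns means that whenever $a_0,a_1\leq b_0,b_1$ in $I$, some element lies between the two pairs. By induction, and because $I$ is bounded, the same holds for any two finite subsets of $I$, one below the other. Let $L$ be the Dedekind--MacNeille completion of $F$. Using this interpolation property, extend the inclusion $F\to I$, one element at a time, to an order-preserving map $\theta\colon L\to I$. If $x\nleq y$ in $L$, there are $a,b\in F$ with $a\leq x$, $y\leq b$, and $a\nleq b$, whence $\theta(x)\nleq\theta(y)$. So $\theta$ is an order-embedding. Therefore $L$ has no $n$-crown with $n\geq3$, and $\theta[L]$ is as required.
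\end{proof}

\begin{lemma}\label{L:two}\hfill
\begin{enumerate}
\item A join-subsemilattice of a product of two chains has no crown.
\item If $P$ is locally dismantlable, then so is $P\times\set{0,1}$ with the lexicographical order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Joins rule out $2$-crowns. Given an $n$-crown with $n\geq3$, list the $a_i$ by increasing first coordinate, hence by decreasing second coordinate. Those below a given element are consecutive in the list. So $a_i$ and $a_{i+1}$ are adjacent for every~$i$, although the first member of the list has only one neighbor.

(2) Consider a crown in an interval of $P\times\set{0,1}$. If two of its members had the same first coordinate, they would be some $a_j<b_i$, and the other member of the crown above $a_j$ would lie above $b_i$. So the projection to $P$ is an order-embedding on the crown. The image is again a crown: for $n=2$, an interpolant $c$ in $P$ would be distinct from the four projections, and $(c,0)$ would interpolate the original crown. This contradicts the assumption on $P$.
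\end{proof}

\section{Threads of prime filters}\label{S:threads}

Throughout this section, $P$ is locally dismantlable and $(S_p,\varphi_{pq})$ is a $P$-indexed diagram of distributive lattices with zero and \jz-homomorphisms.

Let $X_p$ be the set of all $x\subseteq S_p$ whose characteristic function $S_p\to\two$ preserves $\vee$, $\wedge$, and $0$. So $X_p$ consists of the prime filters and the empty set. It is a closed, hence compact, subspace of $\two^{S_p}$. For $p\leq q$, $x\in X_p$, and $y\in X_q$, we write $x\to y$ if $\varphi_{pq}[x]\subseteq y$. This relation is closed and transitive. A \emph{thread} on a subset $Q$ of $P$ is an element $\sigma$ of $\prod_{q\in Q}X_q$ such that $\sigma(p)\to\sigma(q)$ for all $p\leq q$ in $Q$.

\begin{lemma}\label{L:prime}
Let $p\leq q\leq r$ and $z\in X_r$.
\begin{enumerate}
\item If $s\in S_q$ and $\varphi_{qr}(s)\in z$, then there is $y\in X_q$ with $s\in y$ and $y\to z$.
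\item If $x\in X_p$ and $x\to z$, then there is $y\in X_q$ with $x\to y\to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=\es$ in (2), take $y=\es$. Otherwise, the set $\set s$, respectively $\varphi_{pq}[x]$, is nonempty, downward directed, and disjoint from the ideal $\setm{t\in S_q}{\varphi_{qr}(t)\notin z}$. Extend it to a prime filter disjoint from that ideal.
\end{proof}

The proof of Theorem~\ref{T:lift} uses local dismantlability only through the next lemma.

\begin{lemma}\label{L:extend}
Let $p\leq q\leq r$ in $P$. Every thread $\sigma$ on $\set p\cup[q,r]$ extends to a thread on $\dn r$.
\end{lemma}

\begin{proof}
We first prove a finite statement, by induction on $|L|$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $L\subseteq P$ be a finite dismantlable lattice in the induced order, let $w\in L$, and let $C$ be a chain in $L\cap\dn w$ containing the least element of $L$. Then every thread on $D=C\cup(L\cap\up w)$ extends to $L$.}
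\smallskip

If $|L|\leq2$, then $D=L$. Let $|L|\geq3$. By repeated use of Lemma~\ref{L:prime}(2), we may enlarge $C$ to a maximal chain of $L\cap\dn w$. Take $x$ as in Lemma~\ref{L:irr}, with lower cover $u$ and upper cover $v$ in $L$. The subset $D\setminus\set x$ of $L\setminus\set x$ again has the form in the Claim, with $v$ in place of $w$ if $x=w$. So the restriction of our thread to $D\setminus\set x$ extends to a thread $\tau$ on $L\setminus\set x$. It remains to give $x$ a value $y$ with $\tau(u)\to y\to\tau(v)$. If $x\notin D$, use Lemma~\ref{L:prime}(2). If $x\in D$, then $u,v\in D$. Indeed, if $x\leq w$, then $u$ is the predecessor of $x$ in $C$, and otherwise $u\geq w$; if $x<w$, then $v$ is the successor of $x$ in $C$, and otherwise $v\geq w$. Hence the prescribed value at $x$ will do. This proves the Claim.

Now let $F$ be a finite subset of $[p,r]$ containing $p$ and $q$. By Lemma~\ref{L:local} and the Claim, applied with $C=\set p$ and $w=q$, there is a thread on $F$ that agrees with $\sigma$ where both are defined. The elements of $\prod_{t\in[p,r]}X_t$ whose restriction to $F$ is such a thread form a nonempty closed set, which decreases as $F$ increases. By compactness, $\sigma$ extends to $[p,r]$. Finally, assign the value $\es$ to all elements of the lower set $\dn r\setminus\up p$.
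\end{proof}

\section{Liftings of diagrams of countable distributive lattices}\label{S:lift}

The objects of our liftings are a variant, with bounded functions, of the temperate powers of \cite[Section~4]{GoWe}.

\begin{lemma}\label{L:temp}
Let $D$ be a lattice of subsets of a set $\Omega$, with $\es\in D$. Let $G^+$ consist of the bounded functions $a\colon\Omega\to[0,\infty)$ such that $\supp a\in D$ and $a$ is bounded away from zero on $\supp a$. Then $G=G^+-G^+$ is a dimension vector space with positive cone $G^+$, and $\supp\colon G^+\to D$ is a norm.
\end{lemma}

\begin{proof}
The set $G^+$ is closed under sums and positive scalars, and $G^+\cap(-G^+)=\set0$. An equation $a_0+a_1=b_0+b_1$ in $G^+$ is refined by the functions $a_ib_j/(a_0+a_1)$, where $0/0=0$. They lie in $G^+$ because $D$ is closed under intersections. The map $\supp$ is a surjective monoid homomorphism, and $nb-a\in G^+$ for large $n$ if and only if $\supp a\subseteq\supp b$.
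\end{proof}

\begin{theorem}\label{T:lift}
Let $P$ be a countable locally dismantlable poset. Every $P$-indexed diagram $(S_p,\varphi_{pq})$ of countable distributive lattices with zero and \jz-homomorphisms has a lifting by countable dimension vector spaces.
\end{theorem}

\begin{proof}
Let $N$ be the countable set of all triples $(p,q,s)$ with $p<q$ in $P$ and $s\in S_p$. Choose real numbers $\eps_n>0$, for $n\in N$, with sum at most $1/2$. For $r\in P$, put $N_r=\setm{(p,q,s)\in N}{q\leq r}$.

Let $n=(p,q,s)\in N_r$, and let $\sigma$, $\sigma'$ be threads on $\dn r$. We call $\sigma'$ an \emph{$n$-successor} of $\sigma$ if
\begin{equation}\label{Eq:succ}
\sigma'\text{ agrees with }\sigma\text{ on }[q,r],\quad\text{and}\quad
\varphi_{pq}(s)\in\sigma(q)\ \Rightarrow\ s\in\sigma'(p).
\end{equation}
Every $\sigma$ has an $n$-successor. If $\varphi_{pq}(s)\notin\sigma(q)$, take $\sigma$ itself. Otherwise, choose $\sigma'(p)$ by Lemma~\ref{L:prime}(1) and apply Lemma~\ref{L:extend}.

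Let $\Omega_r$ be the set of all families $y=(y_w)$ of threads on $\dn r$, indexed by the finite words $w$ on the alphabet $N_r$, such that $y_{wn}$ is an $n$-successor of $y_w$ for all $w$ and~$n$. By the previous paragraph, every thread on $\dn r$ is the root $y_\es$ of some $y\in\Omega_r$. For $n\in N_r$, the \emph{shift} $y\cdot n=(y_{nw})_w$ lies in $\Omega_r$. For $q\leq r$, keeping only the words on $N_q$ and restricting all threads to $\dn q$ defines a map $\pi_{qr}\colon\Omega_r\to\Omega_q$. Clearly,
\begin{equation}\label{Eq:pi}
\pi_{pq}\pi_{qr}=\pi_{pr},\qquad\pi_{qr}(y\cdot n)=\pi_{qr}(y)\cdot n\quad\text{for }n\in N_q.
\end{equation}

For $s\in S_r$, put $O_{r,s}=\setm{y\in\Omega_r}{s\in y_\es(r)}$, and let $\chi_{r,s}$ be its characteristic function. The map $s\mapsto O_{r,s}$ preserves $\vee$, $\wedge$, and $0$. It is one-to-one, because each prime filter of $S_r$ is the value at $r$ of a thread (take $\es$ elsewhere). So Lemma~\ref{L:temp} gives a dimension vector space $G_r$ with a norm $G_r^+\to S_r$. The elements of norm $s$ are the functions lying pointwise between two strictly positive multiples of $\chi_{r,s}$.

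We define the transition maps on the Banach spaces $\ell^\infty(\Omega_r)\supseteq G_r$ of all bounded real functions. Until \eqref{Eq:bounds}, inequalities and positivity refer to the pointwise order. Put
\[
(\tau_na)(y)=a(y\cdot n),\qquad T_r=\sum_{n\in N_r}\eps_n\tau_n,\qquad\iota_{qr}a=a\circ\pi_{qr}.
\]
The operator $T_r$ on $\ell^\infty(\Omega_r)$ is positive, with operator norm at most $1/2$. Hence $1-T_r$ has the inverse $U_r=\sum_{k\geq0}T_r^k$. For $q\leq r$, we put
\[
f_{qr}=U_r\,\iota_{qr}\,U_q^{-1}.
\]
Then $f_{rr}=1$ and $f_{qr}f_{pq}=f_{pr}$. Let $q<r$, and let $\Delta$ be the operator $\sum_{n\in N_r\setminus N_q}\eps_n\tau_n$ on $\ell^\infty(\Omega_r)$. By \eqref{Eq:pi}, $\iota_{qr}(1-T_q)=(1-T_r+\Delta)\iota_{qr}$, that is,
\begin{equation}\label{Eq:resolvent}
f_{qr}=\iota_{qr}+U_r\Delta\,\iota_{qr}.
\end{equation}
In particular, $f_{qr}$ is a positive operator.

Let $s\in S_q$ and put $\chi=\chi_{r,\varphi_{qr}(s)}$. By the definition of a thread, $\iota_{qr}\chi_{q,s}\leq\chi$. Passing to a successor does not change the value at $r$, so $\tau_n\chi=\chi$ for all $n\in N_r$. Thus $\Delta\chi\leq\chi/2$ and $U_r\chi\leq2\chi$, and \eqref{Eq:resolvent} gives $f_{qr}\chi_{q,s}\leq2\chi$. For a lower bound, use the letter $n=(q,r,s)\in N_r\setminus N_q$. If $\chi(y)=1$, then $s\in y_n(q)$ by \eqref{Eq:succ}. This says that $\tau_n\iota_{qr}\chi_{q,s}\geq\chi$. Since $U_r-1$ is positive, we conclude that
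\begin{equation}\label{Eq:bounds}
\eps_{(q,r,s)}\,\chi_{r,\varphi_{qr}(s)}\leq f_{qr}\chi_{q,s}\leq2\chi_{r,\varphi_{qr}(s)}.
\end{equation}
Therefore $f_{qr}$ sends each element of $G_q^+$ of norm $s$ to an element of $G_r^+$ of norm $\varphi_{qr}(s)$. So $(G_p,f_{pq})$ is a lifting.

Finally, as $P$ and the $S_p$ are countable, there are countable $\QQ$-subspaces $G'_p\subseteq G_p$ that contain all $\chi_{p,s}$ and are closed under the transition maps and under a fixed choice of interpolants. In the order induced from $G_p$, each element of $G'_p$ lies below a multiple of some $\chi_{p,s}$. So $G'_p$ is a dimension vector space, and the norm of $G_p$ restricts to a norm of $G'_p$.
\end{proof}

\section{Full matrices and pseudo-simplicial liftings}\label{S:full}

The spaces of Section~\ref{S:lift} are in general infinite-dimensional. For finite diagrams we now extract finite-dimensional data from them.

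A \emph{labeled set} over a finite distributive lattice $S$ is a finite set $Y$ with a surjection $\lambda$ from $Y$ onto the set of (nonzero) join-irreducible elements of $S$. For $v\in(\QQ^Y)^+$, put $\mu(v)=\bigvee\lambda[\supp v]$. Let $\varphi\colon S\to S'$ be a \jz-homomorphism, and let $Y'$ be a labeled set over $S'$. A nonnegative rational $Y'\times Y$ matrix $M$ is \emph{$\varphi$-full} if
\[
M(y',y)>0\iff\lambda(y')\leq\varphi\lambda(y).
\]
Join-irreducible elements of $S'$ are join-prime, so for such $M$ and all $v\geq0$,
\begin{equation}\label{Eq:full}
\supp(Mv)=\setm{y'}{\lambda(y')\leq\varphi\mu(v)},\qquad\mu(Mv)=\varphi\mu(v).
\end{equation}
Let $Z$ be the $\id$-full $Y\times Y$ matrix with entries in $\set{0,1}$. For rational $\eps>0$, the matrix $W_\eps=1+\eps Z$ is $\id$-full.

\begin{lemma}\label{L:perturb}
Let $h$ be a positive homomorphism from $\QQ^Y$ to a partially ordered vector space, such that $h(e_{y'})\propto h(e_y)$ whenever $\lambda(y')\leq\lambda(y)$. For small $\eps$, the matrix $W_\eps$ is invertible, $hW_\eps^{-1}$ is positive, and $hW_\eps^{-1}(e_y)\asymp h(e_y)$ for all $y$.
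\end{lemma}

\begin{proof}
The matrix $W_\eps^{-1}=\sum_k(-\eps Z)^k$ tends to $1$ as $\eps\to0$, and its $(y',y)$-entry vanishes unless $\lambda(y')\leq\lambda(y)$. So $hW_\eps^{-1}(e_y)$ lies between $\frac12h(e_y)$ and $2h(e_y)$ for small $\eps$.
\end{proof}

\begin{lemma}\label{L:model}
Let $(S_p,\varphi_{pq})$ be a diagram of finite distributive lattices, indexed by a finite locally dismantlable poset $P$. There are labeled sets $Y_p$ over $S_p$ and $\varphi_{pq}$-full $Y_q\times Y_p$ matrices $M_{pq}$, for $p<q$, such that $M_{qr}M_{pq}=M_{pr}$ for $p<q<r$.
\end{lemma}

\begin{proof}
Let $(G_p,f_{pq})$ be a lifting given by Theorem~\ref{T:lift}. Along a linear extension of~$P$, we construct the required data together with positive maps $g_p\colon\QQ^{Y_p}\to G_p$ such that $\nm{g_p(e_y)}=\lambda(y)$ and $g_qM_{pq}=f_{pq}g_p$.

Suppose this done below $r$. Since $G_r$ is a direct limit of simplicial spaces, there are positive maps $h\colon\QQ^Y\to G_r$ and $N_p\colon\QQ^{Y_p}\to\QQ^Y$, with $Y$ finite, such that
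\[
hN_p=f_{pr}g_p\quad(p<r),\qquad N_qM_{pq}=N_p\quad(p<q<r).
\]
By Lemma~\ref{L:riesz}(2), each $h(e_y)$ is a finite, possibly empty, sum of elements with join-irreducible norm. Factor $h$ through the simplicial space with one basis vector for each summand, and add further basis vectors so that every join-irreducible element occurs as a norm. We may thus assume that $\lambda(y)=\nm{h(e_y)}$ makes $Y$ a labeled set. Choose $W=W_\eps$ by Lemma~\ref{L:perturb}, and put
\[
Y_r=Y,\qquad g_r=hW^{-1},\qquad M_{pr}=WN_p.
\]
The required equations hold. For $y\in Y_p$ we have $\mu(N_pe_y)=\nm{hN_pe_y}=\varphi_{pr}\lambda(y)$. So \eqref{Eq:full}, applied to $W$, shows that $M_{pr}$ is $\varphi_{pr}$-full.
\end{proof}

\begin{corollary}\label{C:pss}
Over a finite locally dismantlable poset, every diagram of finite Boolean semilattices has a lifting by pseudo-simplicial spaces.
\end{corollary}

\begin{proof}
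In Lemma~\ref{L:model}, order the vector space $\QQ^{Y_p}$ as $\bigoplus_j\QQ_{\lambda^{-1}\set j}$, where $j$ ranges over the atoms of $S_p$. Then $\mu$ is a norm. By \eqref{Eq:full}, the $M_{pq}$ are positive for these orders and lift the $\varphi_{pq}$.
\end{proof}

\section{Liftings by locally matricial algebras}\label{S:rings}

Fix a field $K$. A commutative diagram of nonnegative integer matrices need not come from a commutative diagram of matricial algebras, see \cite{We13}. We show that local dismantlability removes this difficulty. The proof builds a category with a unique factorization property, of the kind that defines the higher-rank graphs of A. Kumjian and D. Pask \cite{KP}.

\begin{lemma}\label{L:realize}
Let $P$ be a locally dismantlable poset in which each $\dn p$ is finite, and let $(\QQ^{Y_p},M_{pq})$ be a $P$-indexed diagram of simplicial spaces and positive maps. There is a $P$-indexed diagram of matricial algebras $A_p$, with blocks indexed by $Y_p$, in which the matrix of $A_p\to A_q$ is a strictly positive multiple of $M_{pq}$.
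\end{lemma}

\begin{proof}
Choose positive integers $c_q$ recursively so that $(c_q/c_p)M_{pq}$ is integral for all $p<q$. We may thus assume that all $M_{pq}$ are integral.

For $p<r$, let $E_{pr}$ be a set of \emph{arrows}, containing exactly $M_{pr}(z,x)$ arrows with source $x\in Y_p$ and target $z\in Y_r$. For $p<q<r$, we shall define a bijection $(e,e')\mapsto ee'$ from the set of composable pairs in $E_{pq}\times E_{qr}$ onto $E_{pr}$, keeping the source of $e$ and the target of $e'$, in such a way that the product is associative.

We use induction on the size of $[p,r]$. For $p<q<r$, let $F_q$ denote the set of composable pairs just mentioned. All bijections below preserve sources and targets. For $p<q<q'<r$, the products already defined on $[p,q']$ and $[q,r]$ give a bijection
\[
\beta_{qq'}\colon F_q\to F_{q'},\qquad(e_1,e_2e_3)\mapsto(e_1e_2,e_3)\quad(\text{where }e_2\in E_{qq'}).
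\]
Associativity on proper subintervals yields $\beta_{q'q''}\beta_{qq'}=\beta_{qq''}$. Our task is to find bijections $\gamma_q\colon F_q\to E_{pr}$ such that
\begin{equation}\label{Eq:assoc}
\gamma_{q'}\beta_{qq'}=\gamma_q\qquad\text{for }p<q<q'<r,
\end{equation}
since this is precisely the associative law. By Lemmas~\ref{L:irr} and~\ref{L:local}, $[p,r]$ can be built from $\set{p,r}$ by adding elements one at a time, each new element $q$ having a unique lower cover $u$ and a unique upper cover $v$ at the moment it is added.
\begin{itemize}
\item[---] If $v\neq r$, put $\gamma_q=\gamma_v\beta_{qv}$. If also $u\neq p$, then $\gamma_q\beta_{uq}=\gamma_v\beta_{uv}=\gamma_u$.
\item[---] If $v=r$ and $u\neq p$, put $\gamma_q=\gamma_u\beta_{uq}^{-1}$.
\item[---] If $v=r$ and $u=p$, take any $\gamma_q$. One exists because $M_{qr}M_{pq}=M_{pr}$.
\end{itemize}
Every comparability between $q$ and an earlier element passes through $u$ or $v$, so \eqref{Eq:assoc} is maintained. This completes the induction.

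Adjoin identity arrows, putting $E_{qq}=Y_q$. Let $A_q$ be the algebra with a basis of matrix units $[e,e']$, where $e,e'\in\bigcup_{p\leq q}E_{pq}$ have the same target. It is matricial, with one block for each $y\in Y_q$. For $q\leq r$, define $A_q\to A_r$ by
\[
[e,e']\mapsto\sum_d\,[ed,e'd],
\]
where $d$ ranges over the arrows in $E_{qr}$ whose source is the target of $e$. This is a homomorphism because $(e,d)\mapsto ed$ is one-to-one, and its matrix is $M_{qr}$. The diagram commutes by associativity and unique factorization.
\end{proof}

\begin{theorem}\label{T:rings}
Over a finite locally dismantlable poset $P$, every diagram $(S_p,\varphi_{pq})$ of finite distributive lattices and \jz-homomorphisms has a lifting by locally matricial $K$-algebras of countable dimension.
\end{theorem}

\begin{proof}
Compose the diagram with the projection from the lexicographical product $P\times\set{0,1}$ onto $P$. By Lemmas~\ref{L:two}(2), \ref{L:model}, and~\ref{L:realize}, we get a diagram of matricial algebras over $P\times\set{0,1}$ in which all arrows between distinct vertices have full matrices. Write $A_p$ and $A'_p$ for the algebras at $(p,0)$ and $(p,1)$, and $\theta_p\colon A_p\to A'_p$ for the arrow between them. We first insert an algebra with the correct ideals between $A_p$ and an enlargement of $A'_p$.

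Fix $p$, and let $Y$ be the labeled set of blocks of $A_p$. We construct matricial algebras $B_i$ with blocks indexed by $Y$, full matrix algebras $L_i$, and homomorphisms $\psi_i\colon B_i\to A'_p\otimes L_i$ with $\id$-full matrices. Start with $B_0=A_p$, $L_0=K$, and $\psi_0=\theta_p$. Let $M$ be the matrix of $\psi_i$. By Lemma~\ref{L:perturb}, both factors in $M=(MW_\eps^{-1})W_\eps$ are $\id$-full for small $\eps$. So $nM=M''M'$ for a positive integer $n$ and integral $\id$-full matrices $M''$ and $M'$, the latter of format $Y\times Y$. Put $L_{i+1}=L_i\otimes\mathrm{M}_n(K)$. Let $b$ be the vector of block sizes of $B_i$, let $B_{i+1}$ have block sizes $M'b$, and take a unital homomorphism $B_i\to B_{i+1}$ with matrix $M'$. The vector $M''M'b=nMb$ is bounded by the block sizes of $A'_p\otimes L_{i+1}$, so there is a homomorphism $\psi_{i+1}$ with matrix $M''$. After composing it with an inner automorphism, we may assume that its composite with $B_i\to B_{i+1}$ is $x\mapsto\psi_i(x)\otimes1$.

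Put $C_p=\varinjlim B_i$ and $V_p=\varinjlim L_i$. We have obtained homomorphisms
\begin{equation}\label{Eq:insert}
A_p\xrightarrow{\ \alpha_p\ }C_p\xrightarrow{\ \beta_p\ }A'_p\otimes V_p,\qquad\beta_p\alpha_p(x)=\theta_p(x)\otimes1.
\end{equation}
By \eqref{Eq:full}, every $B_i\to B_{i+1}$ acts on ideals, that is, on subsets of $Y$, as the idempotent map $I\mapsto\setm{y}{\lambda(y)\leq\bigvee\lambda[I]}$. Hence $\Idc\alpha_p$ is surjective, and it identifies $I$ and $J$ exactly when $\bigvee\lambda[I]=\bigvee\lambda[J]$.

Now put $R_p=C_p\otimes\bigotimes_{t<p}V_t$. For $p<q$, define $R_p\to R_q$ as the composite
\[
R_p\xrightarrow{\ \beta_p\otimes1\ }A'_p\otimes\bigotimes_{t\leq p}V_t\longrightarrow A_q\otimes\bigotimes_{t<q}V_t\xrightarrow{\ \alpha_q\otimes1\ }R_q,
\]
where the middle map is the given arrow $A'_p\to A_q$ on the first factor and inserts $1$ in the new factors. By \eqref{Eq:insert}, these maps form a commutative diagram, and the maps $j_p\colon A_p\to R_p$, $x\mapsto\alpha_p(x)\otimes1$, are natural in $p$.

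Each $V_t$ is a unital direct limit of full matrix algebras, so tensoring with it does not change $\Idc$. Thus $\Idc j_p$ is a surjection with the same kernel as the surjection $\Idc A_p\to S_p$, $I\mapsto\bigvee\lambda[I]$. The latter is natural in $p$ by \eqref{Eq:full}. Therefore $\Idc R_p\cong S_p$, naturally in $p$.
\end{proof}

\begin{remark}
Suppose that $P$ has a least element $o$ and that all $\varphi_{pq}$ preserve the unit. The image $u_p$ in $R_p$ of the unit of $R_o$ then generates $R_p$ as an ideal. So the corners $u_pR_pu_p$ form a lifting by unital algebras and unital homomorphisms.
\end{remark}

\section{Liftings of diagrams of countable distributive semilattices}\label{S:semil}

In this section, $P$ is a countable poset whose intervals are chains, and $(S_p,\varphi_{pq})$ is a $P$-indexed diagram of countable distributive \jz-semilattices.

An \emph{approximation} over a finite subset $Q$ of $P$ is a $Q$-indexed diagram $(H_p,h_{pq})$ of simplicial spaces and positive maps, with monoid homomorphisms $\mu\colon H_p^+\to S_p$ such that $\mu h_{pq}=\varphi_{pq}\mu$. Such a map $\mu$ is given by arbitrary values on the basis vectors, $\mu(a)$ being their join over $\supp a$. An \emph{extension} is an approximation $H'$ over a finite $Q'\supseteq Q$, with a natural family of positive, $\mu$-preserving maps $H_p\to H'_p$ for $p\in Q$. It is \emph{supported above $p$} if $Q'=Q$ and these maps are identities outside~$\up p$.

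Two comparable elements of $Q$ are joined by a unique path of covers. So the arrows of a $Q$-indexed diagram can be prescribed freely on covering pairs, and all conditions need only be checked there.

\begin{lemma}\label{L:add}
Let $p\in P$ and $s\in S_p$. Every approximation has an extension $H'$ such that $H'_p$ is defined and $s=\mu(a)$ for some $a\in(H'_p)^+$.
\end{lemma}

\begin{proof}
If $p\notin Q$, first put $H_p=\bigoplus_uH_u$, where $u$ ranges over the maximal elements of $Q\cap\dn p$. On the summand $H_u$, define the new $\mu$ as $\varphi_{up}\mu$, and $h_{pr}$ as $h_{ur}$. Every $q\in Q\cap\dn p$ lies below exactly one $u$, because $[q,p]$ is a chain; let $h_{qp}$ be $h_{qu}$ followed by the inclusion. This is an approximation over $Q\cup\set p$. Now add to each $H_q$ with $q\geq p$ a basis vector $d_q$, with $\mu(d_q)=\varphi_{pq}(s)$ and $h_{qr}(d_q)=d_r$.
\end{proof}

A \emph{subdivision} of $H_q$ replaces each basis vector $e$ by a finite set $\Pi_e$ of new basis vectors with $\bigvee\mu[\Pi_e]=\mu(e)$, and sends $e$ to their sum. The set $\Pi_e$ may be empty when $\mu(e)=0$.

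\begin{lemma}\label{L:subdiv}
Every subdivision of $H_p$ is the component at $p$ of an extension supported above $p$.
\end{lemma}

\begin{proof}
Each $r>p$ in $Q$ has exactly one lower cover $q\geq p$. Suppose that $H_q$ has been subdivided, and write $h=h_{qr}$, $\varphi=\varphi_{qr}$. We subdivide $H_r$ and define the new arrow $h'$.

For a basis vector $d$ of $H_r$, let $I_d$ be the set of basis vectors $e$ of $H_q$ for which the matrix entry $h(d,e)$ is nonzero. For $\xi\in\prod_{e\in I_d}\Pi_e$, consider the ideal
\[
J_{d,\xi}=\dn\mu(d)\cap\bigcap_{e\in I_d}\dn\varphi\mu(\xi(e))
\]
of $S_r$. We have $\varphi\mu(e)=\bigvee\setm{\mu(d)}{e\in I_d}$, and the ideal lattice of $S_r$ is distributive. It follows that for every $d$, every $e$, and every $e'\in\Pi_e$,
\[
\bigvee_\xi J_{d,\xi}=\dn\mu(d),\qquad
\bigvee\setm{J_{d,\xi}}{e\in I_d,\ \xi(e)=e'}=\dn\varphi\mu(e'),
\]
the second join being over both $d$ and $\xi$. These are finitely many equations, with principal right hand sides. So we can choose $s_{d,\xi}\in J_{d,\xi}$ large enough for all of them to hold with $\dn s_{d,\xi}$ in place of $J_{d,\xi}$. Subdivide $d$ into vectors $d_\xi$ with $\mu(d_\xi)=s_{d,\xi}$, and put
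\[
h'(e')=\sum_{\substack{d,\,\xi\\ e\in I_d,\ \xi(e)=e'}}h(d,e)\,d_\xi\qquad\text{for }e'\in\Pi_e.
\]
Then $\mu h'=\varphi\mu$, and the square formed by $h$, $h'$, and the two subdivisions commutes.

We proceed upward through $Q\cap\up p$ in this way. Arrows entering $\up p$ from outside are composed with the subdivision of their target.
\end{proof}

\begin{lemma}\label{L:compare}
Let $p\in Q$ and $a,b\in H_p^+$ with $\mu(a)\leq\mu(b)$. In some extension supported above $p$, the images of $a$ and $b$ satisfy $a\propto b$.
\end{lemma}

\begin{proof}
We argue by downward induction on $p$, for all approximations over $Q$. Put $A=\supp a\setminus\supp b$, viewed as a set of basis vectors. By distributivity and Lemma~\ref{L:subdiv}, we may subdivide the members of $A$ and assume that for each $e\in A$ there is $e^*\in\supp b$ with $\mu(e)\leq\mu(e^*)$. Relations $\propto$ persist in extensions. So, applying the induction hypothesis finitely many times, we may also assume, without changing $H_p$, that
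\begin{equation}\label{Eq:above}
h_{pr}(e)\propto h_{pr}(e^*)\qquad\text{for all }e\in A\text{ and all upper covers }r\text{ of }p\text{ in }Q.
\end{equation}
Let $N$ be the endomorphism of $H_p$ that sends a basis vector $d$ to the sum of all $e\in A$ with $e^*=d$. Then $N^2=0$, and $1+\eps N$ is positive and preserves $\mu$, for every rational $\eps>0$. By \eqref{Eq:above}, for small $\eps$ the matrix $h_{pr}(1-\eps N)$ is nonnegative and has its nonzero entries in the same places as $h_{pr}$. Replace $h_{pr}$ by this matrix for each upper cover $r$, and $h_{qp}$ by $(1+\eps N)h_{qp}$ for each lower cover $q$. This gives an extension, with component $1+\eps N$ at $p$ and identities elsewhere. The support of $(1+\eps N)b$ is $A\cup\supp b$, which contains that of $(1+\eps N)a$.
\end{proof}

\begin{theorem}\label{T:semil}
Over a countable poset whose intervals are chains, every diagram of countable distributive \jz-semilattices has a lifting by countable dimension vector spaces, and a lifting by locally matricial algebras over any given field.
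\end{theorem}

\begin{proof}
Starting from the empty approximation, build a sequence of successive extensions $H^{(n)}$ over sets $Q_n$. We arrange that Lemma~\ref{L:add} is applied at some stage to each pair $(p,s)$, and Lemma~\ref{L:compare} to the image of each pair $a,b\in(H_p^{(n)})^+$ with $\mu(a)\leq\mu(b)$. This is possible, as each stage creates only countably many tasks. On $G_p=\varinjlim_nH_p^{(n)}$ the maps $\mu$ induce a norm, so the $G_p$ form a lifting.

The spaces $H_p^{(n)}$ form a diagram over the subset $\setm{(p,n)}{p\in Q_n}$ of $P\times\omega$, ordered componentwise. In this poset, principal lower sets are finite, and every interval is a join-subsemilattice of a product of two chains. By Lemmas~\ref{L:two}(1) and~\ref{L:realize}, there is a diagram of matricial algebras $A_{(p,n)}$ with the same image under $\Idc$. Since $\Idc$ preserves direct limits, the algebras $\varinjlim_nA_{(p,n)}$ form a lifting.
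\end{proof}

\section{Diagrams of finite Boolean semilattices without any lifting}\label{S:crownex}

In the examples below, an element of a group or algebra in a diagram keeps its name under the transition maps. The \emph{collapse} of a \jz-semilattice is its map to $\two$ that sends every nonzero element to $1$. We define $\rho_1,\rho_2\colon\two^2\to\two^3$ by
\[
\rho_1(x,y)=(x,y,y),\qquad\rho_2(x,y)=(x,x,y).
\]
For $n\geq2$, let $C_n$ be the poset consisting of an $n$-crown, a least element $o$, and a largest element $t$. Note that $C_3$ is the cube.

\begin{example}\label{E:crown}
Place $\two$ at $o$ and at $t$, $\two^2$ at each $a_i$, and $\two^3$ at each $b_i$. Let the arrows from $o$ preserve the unit, and let the arrows to $t$ be collapses. Let the arrow from $a_i$ to $b_i$ be $\rho_1$, and the arrow from $a_{i+1}$ to $b_i$ be $\rho_2$. This $C_n$-indexed diagram has no lifting by interpolation groups.
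\end{example}

\begin{proof}
The diagram commutes, because $\rho_1$ and $\rho_2$ are unit-preserving embeddings. Suppose that $(G_p)$ is a lifting, and take $u\in G_o^+$ of norm $1$. By Lemma~\ref{L:riesz}(2), $u=c_i+d_i$ in $G_{a_i}$, with $\nm{c_i}=(1,0)$ and $\nm{d_i}=(0,1)$. In $G_{b_i}$ we have $c_i\leq c_{i+1}+d_{i+1}$ and
\[
\nm{c_i}=(1,0,0),\qquad\nm{c_{i+1}}=(1,1,0),\qquad\nm{d_{i+1}}=(0,0,1).
\]
By Lemma~\ref{L:riesz}(1), $c_i\leq c_{i+1}$ there. The inequality is strict, as the norms differ. It remains strict in $G_t$, because the arrow to $t$ is a collapse. Thus $c_0<c_1<\dots<c_n=c_0$ in $G_t$, which is absurd.
\end{proof}

\begin{remark}
The arrows can be made into unit-preserving embeddings. Denote the diagram above by $(S_p,\varphi_{pq})$ and put $S'_p=S_p\times\prod_{q\ngeq p}S_q$. For $p\leq r$, let $S'_p\to S'_r$ send the first coordinate $x$ to $\varphi_{pr}(x)$, keep the other coordinates, and put $\varphi_{pq}(x)$ in each new coordinate $q\in\up p\setminus\up r$. For $p<r$, the new coordinate $q=p$ records $x$. Given a lifting of this diagram, factor out the ideals generated by the positive elements whose norm has first coordinate zero. The result would be a lifting of Example~\ref{E:crown}.
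\end{remark}

To transfer examples to larger posets, we use the following observation. Let $C\subseteq P$ have a least element $o$, and let $\pi\colon\up o\to C$ be an order-preserving retraction. Then every $C$-indexed diagram extends to $P$: compose with $\pi$ on $\up o$, and use the zero semilattice elsewhere. A lifting of the extension restricts to a lifting over $C$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:A}}]
Theorem~\ref{T:lift} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is trivial. Suppose that (1) fails, so that some interval $[o,t]$ contains an $n$-crown. Together with $o$ and $t$, it forms a copy of $C_n$. For $p\geq o$, put $\pi(p)=t$ if $p$ lies below no $b_i$. Otherwise, put $A(p)=\setm{j}{a_j\leq p}$, a set with at most two elements, and
\[
\pi(p)=\begin{cases}
o&\text{if }A(p)=\es,\\
a_j&\text{if }A(p)=\set j,\\
b_i&\text{if }|A(p)|=2\text{ and }p\leq b_i.
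\end{cases}
\]
In the last case $i$ is unique. For $n\geq3$ this is because $A(p)=\set{i,i+1}$, and for $n=2$ it is the extra requirement in Definition~\ref{D:crown}. Since $A(p)$ increases with $p$, the map $\pi$ is an order-preserving retraction. By Example~\ref{E:crown}, (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:B}}]
By Lemma~\ref{L:local}, (1) says that $P$ is locally dismantlable. It implies (2) and (3), by Corollary~\ref{C:pss} and Theorem~\ref{T:rings}. Each of (2) and (3) implies condition (2) of Theorem~\ref{T:A}, the latter by way of $K_0$.
\end{proof}

The next example shows that $P$ must be countable in Theorem~\ref{T:A}. It combines the map of \cite[Example~9.1]{TW} with the counting argument of \cite[Example~11.1]{TW}.

\begin{example}\label{E:omega1}
On the chain $\omega_1+1$, place $\two^2$ at each countable ordinal and $\two$ at $\omega_1$. Let the arrows between distinct countable ordinals be $(x,y)\mapsto(x\vee y,y)$, and let the arrows to $\omega_1$ be collapses. This diagram has no lifting by interpolation groups.
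\end{example}

\begin{proof}
In a lifting, take $u\in G_0^+$ of norm $(1,1)$, and write $u=c_\alpha+d_\alpha$ in $G_\alpha$, with norms $(1,0)$ and $(0,1)$. Let $\alpha<\beta<\omega_1$. In $G_\beta$, we have $\nm{c_\alpha}=(1,0)$, so $c_\alpha\leq c_\beta$ by Lemma~\ref{L:riesz}(1). Also $\nm{d_\alpha}\neq\nm{d_\beta}$ there, so $c_\alpha<c_\beta$. Hence the $c_\alpha$ increase strictly in the interval $[0,u]$ of $G_{\omega_1}$. In that group, $u\leq n_\alpha(c_{\alpha+1}-c_\alpha)$ for some positive integer $n_\alpha$. Some value $n$ is taken by $n+1$ of the $n_\alpha$. Adding the corresponding inequalities gives $(n+1)u\leq nu$, a contradiction.
\end{proof}

\section{Two squares of countable semilattices without lifting}\label{S:squares}

We index squares by $0<1,2<3$. The first example is obtained from a cube like that of Example~\ref{E:crown} by packing one direction into the semilattices. This is in the manner of the condensates of P. Gillibert and F. Wehrung \cite{GiWe}.

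Put $D_0=\two$ and $D_1=D_2=D_3=\two^2$, with the diagonal map on the two lower edges and the identity on the two upper edges. Put $E_0=E_1=E_2=\two^3$ and $E_3=\two$, with the identity on the lower edges and the collapse on the upper edges. Let $\rho_0\colon D_0\to E_0$ be the diagonal map, let $\rho_1$ and $\rho_2$ be as in Section~\ref{S:crownex}, and let $\rho_3\colon D_3\to E_3$ be the collapse. The $\rho_i$ form a natural transformation. Hence the sets
\[
S_i=\setm{(x,(x_n)_{n<\omega})\in D_i\times E_i^\omega}{x_n=\rho_i(x)\text{ for all but finitely many }n}
\]
form a commutative square under the componentwise maps. Each $S_i$ is an increasing union of copies of $D_i\times E_i^m$, so it is a countable distributive \jz-semilattice. As $\rho_0$, $\rho_1$, $\rho_2$ are Boolean homomorphisms, $S_0$, $S_1$, $S_2$ are even Boolean lattices.

\begin{example}\label{E:square}
The square $(S_i)$ has no lifting by interpolation groups.
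\end{example}

\begin{proof}
Suppose that $(G_i)$ is a lifting, and let $u\in G_0^+$ have the largest norm. For $i=1,2$, use Lemma~\ref{L:riesz}(2) to write $u=c_i+d_i$ in $G_i$, where
\[
\nm{c_i}=\bigl((1,0),(\rho_i(1,0))_{n<\omega}\bigr),\qquad
\nm{d_i}=\bigl((0,1),(\rho_i(0,1))_{n<\omega}\bigr).
\]
In $G_3$ we have $c_2\leq c_1+d_1$, so $c_2\leq c_1+e$ for some $e$ with $0\leq e\leq c_2,d_1$. The $D_3$-coordinate of $\nm e$ is zero. So we can fix $n<\omega$ such that coordinate $n$ of $\nm e$ is zero.

In $G_0$, write $u=u_1+u_2+u_3+w$, where $\nm{u_k}$ is the $k$th atom of $\two^3$ in coordinate $n$ and zero elsewhere, and coordinate $n$ of $\nm w$ is zero. In $G_1$ the norms of $c_1$ and $u_2+u_3$ have meet zero, so $c_1\leq u_1+w$. In $G_2$ the norms of $u_1+u_2$ and $d_2$ have meet zero, so $u_1+u_2\leq c_2$. Therefore, in $G_3$,
\[
u_1+u_2\leq c_2\leq c_1+e\leq u_1+w+e,
\]
and so $u_2\leq w+e$. Coordinate $n$ of the norms now gives $1\leq0$.
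\end{proof}

The second square can be lifted by dimension groups, by Theorem~\ref{T:lift}. It therefore separates the lifting problem for groups from that for algebras.

\begin{example}\label{E:ring}
Let $B$ be the countable Boolean lattice of periodic subsets of $\ZZ$. Consider the square with $S_0=B\times B$, $S_1=S_2=B$, $S_3=\two$, whose arrows to $S_3$ are collapses, and where
\[
\varphi_{01}(x,y)=x\cup y,\qquad\varphi_{02}(x,y)=x\cup(y+1).
\]
It has no lifting by locally matricial algebras over any field.
\end{example}

\begin{proof}
Suppose that $(R_i)$ is a lifting. Choose idempotents $e,f\in R_0$ that generate the ideals corresponding to $(\ZZ,\es)$ and $(\es,\ZZ)$. Each of them generates $R_1$, and also $R_2$, as an ideal. So there are finite sums
\[
e=\sum_ix_iy_i\ \text{ in }R_1,\qquad f=\sum_jx'_jy'_j\ \text{ in }R_2,
\]
with $x_i\in eR_1f$ and $x'_j\in fR_2e$. Let $X$ be the finite subset of $eR_3e$ consisting of all $x_ix'_j$. In $R_3$,
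\[
0\neq e=\sum_ix_ify_i=\sum_{i,j}x_ix'_j\,y'_jy_i.
\]
Hence $vX\neq\set0$ for every nonzero $v\in eR_3e$. So for each $d\geq1$ there is a nonzero product $v_d$ of $d$ elements of $X$.

Let $m\geq1$. The algebra $R_0$ is the direct sum of the ideals corresponding to $(k+m\ZZ,\es)$ and $(\es,k+m\ZZ)$, for $k\in\ZZ/m\ZZ$. Accordingly, $e=\sum_ke_k$ and $f=\sum_kf_k$ are sums of orthogonal idempotents. Ideals with zero intersection have zero product, so $e_kR_1f_l=0$ unless $l=k$, and $f_kR_2e_l=0$ unless $l=k+1$. Therefore $e_kx=xe_{k+1}$ for all $x\in X$, and
\[
v_d\in\bigoplus_ke_kR_3e_{k+d}.
\]
For $d=1,\dots,m$ these subspaces are independent. As $m$ is arbitrary, the finite set $X$ generates an infinite-dimensional subalgebra. This cannot happen in a locally matricial algebra.
\end{proof}

\begin{remark}\label{R:ring}
Let $P=\setm{(m,m),(\omega,m),(m,\omega)}{m\leq\omega}$, a join-subsemilattice of $(\omega+1)^2$. It is locally dismantlable, by Lemma~\ref{L:two}(1). For $m<\omega$, let $B_m\subseteq B$ consist of the sets with period $m!$. Place $B_m\times B_m$ at $(m,m)$, place $B_m$ at $(\omega,m)$ and at $(m,\omega)$, and place $\two$ at $(\omega,\omega)$. Use inclusions and the restrictions of the arrows of Example~\ref{E:ring}. This diagram of finite Boolean semilattices has no lifting by locally matricial algebras, since direct limits along the three copies of $\omega$ would give a lifting of that example.
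\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{T:C}}]
By Theorem~\ref{T:semil}, (1) implies (2) and (3). Trivially, (3) implies~(4). Suppose that an interval $[o,t]$ contains incomparable elements $a$ and $b$. Send $p\geq o$ to $o$, $a$, $b$, or $t$, according as $p$ lies above neither of $a$ and $b$, only $a$, only $b$, or both. This is an order-preserving retraction of $\up o$ onto a square. So (2) fails by Example~\ref{E:square}, and (4) fails by Example~\ref{E:ring}.
\end{proof}

\section{Open problems}

Our results describe the posets over which all diagrams lift. They do not classify the individual diagrams over other posets.

\begin{problem}
Is it decidable whether a given diagram of finite Boolean semilattices, indexed by a finite poset, has a lifting by dimension groups?
\end{problem}

By Example~\ref{E:omega1} and Remark~\ref{R:ring}, the answers to the following two questions must involve infinite configurations besides crowns.

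\begin{problem}
Over which uncountable posets can all diagrams of finite Boolean semilattices be lifted by dimension groups? Over which countably infinite posets can they all be lifted by locally matricial algebras?
\end{problem}

\end{document}
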